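\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Rand}{\mathsf{Rand}}
\DeclareMathOperator{\tr}{tr}

\title{Near-Optimal First-Order Lower Bounds in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many first-order queries are needed to find an approximate Nash equilibrium of a potential game.
A query is a mixed strategy profile, and the answer is the exact expected payoff of every action of every player.
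With $N$ players, best-response dynamics find an $\eps$-Nash equilibrium in $O(N/\eps)$ queries.
We show that every algorithm, deterministic or randomized, needs $\Omega(N/(\eps\log(1/\eps)))$ queries, already with $\mathrm{poly}(N/\eps)$ actions per player.
For two players with $n$ actions and a common payoff matrix, we obtain the whole trade-off.
The deterministic complexity is $\widetilde\Theta(\min\{1/\eps,n\})$, and the randomized complexity is $\widetilde\Theta(\min\{1/\eps,\sqrt n\})$.
Thus games with identical interests are polynomially harder than zero-sum games, for which $\widetilde O(\eps^{-2/3})$ queries suffice.
The proofs rest on a game in which every approximate equilibrium, pure or mixed, puts weight on the far end of a corridor of length $\Theta(1/\eps)$ and logarithmic width.
We hide this corridor using rank-one matrices that are invisible to the queries already made.
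\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns the computation of Nash equilibria in potential games \citep{MS96}.
In such a game, one function of the action profile records the gain from every unilateral deviation.
Examples include congestion games, network coordination games, and games in which all players have the same payoff.
We consider algorithms with first-order access to an unknown game.
They propose mixed strategies and observe, for every player, the expected payoff of each action against the strategies of the others.
Gradient ascent, multiplicative weights, fictitious play, and best-response dynamics are all of this form.

The oldest of these methods already has a good guarantee.
If $N$ players have payoffs in $[-1,1]$, then the potential has range at most $2N$, and best-response dynamics reach an $\eps$-Nash equilibrium in $O(N/\eps)$ steps.
Gradient-based dynamics have guarantees of order $1/\eps^2$ \citep[\textit{e.g.,}][]{APFS22,LOPP22}.
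Best responses use only pure profiles and ignore most of the feedback, so one may hope to do much better.
In zero-sum games this hope is justified.
There, the long-standing bound $\widetilde O(1/\eps)$ \citep{Nem04,Nes05} was recently improved to $\widetilde O(\eps^{-2/3})$ \citep{KOS26}, which matches the lower bound of \citet{KS26}.

For potential games, we are not aware of any corresponding lower bound.
The known hardness results concern particular dynamics, or measure resources such as bits of communication, of which a single first-order query supplies an unlimited amount.
We therefore ask:
\begin{center}
\emph{Can any first-order method substantially outperform best-response dynamics?}
\end{center}

\paragraph{Contributions of this paper.}
When the players have polynomially many actions in $N/\eps$, the answer is no.
Every randomized algorithm needs $\Omega(N/(\eps\log(1/\eps)))$ queries (Theorem~\ref{thm:many}).
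This holds even if the algorithm controls all players, computes with exact real numbers, and may output a mixed profile that it never queried.
It follows that no learning dynamic converges faster than $N/(T\log T)$ in the worst case, even in its best iterate (Corollary~\ref{cor:dynamics}).

For two players with a common $n\times n$ payoff matrix, we also identify the dependence on $n$.
Up to logarithmic factors, the complexity is $\min\{1/\eps,n\}$ for deterministic algorithms (Theorem~\ref{thm:det}) and $\min\{1/\eps,\sqrt n\}$ for randomized algorithms (Theorem~\ref{thm:rand}).
The upper bounds are classical, and our contribution is the lower bounds.

The main difficulty is to exclude \emph{mixed} equilibria.
A hidden path of increasing entries is hard to follow for an algorithm that must output a pure profile, but such a path has many approximate mixed equilibria.
We replace it by a \emph{corridor}, a band of entries of the form
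\[
A(r_s,c_t)=\delta(s+t)-\varphi(s-t),
\]
where $r_s$ and $c_t$ are hidden actions and the penalty $\varphi$ grows first geometrically and then linearly.
We add one safe row, which pushes the column player toward the entrance of the corridor.
We prove that every approximate equilibrium puts constant weight on the far end (Lemma~\ref{lem:corridor}).
This conclusion tolerates perturbations of constant size outside the corridor, and that tolerance lets us hide the corridor in a matrix of nearly the smallest possible size.

\paragraph{Related work.}
The closest earlier result is that of \citet{BR20}, who show that finding a possibly mixed Nash equilibrium of a two-player $n\times n$ potential game requires $n^{\Omega(1)}$ bits of communication.
\citet{BDN19} treat pure equilibria.
Since one first-order query returns $2n$ real numbers, these results do not give our bounds.
\citet{PPSC23} prove exponential lower bounds for one specific dynamic, fictitious play.
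Hiding a long path, and directing all other points back to its start, is the method of \citet{HPV89} and \citet{Vav93}, and our game follows this general plan.
The $O(\sqrt n)$ upper bound is the local search algorithm of \citet{Ald83}.

First-order lower bounds for zero-sum games are given by \citet{HSEK23}, \citet{KS26}, and \citet{Tsu26}.
The last two papers build the matrix during the execution, adding rank-one terms whose factors are orthogonal to the earlier queries.
\citet{Tsu26} keeps the entries bounded by confining these factors to a shrinking set of coordinates.
Our deterministic adversary uses both ideas, with a different rule for discarding coordinates.
Our randomized bound hides a signal in Gaussian noise and controls likelihood ratios along adaptive queries, an approach used for eigenvector problems by \citet{SER18}.

\section{Problem Setting and Preliminaries}\label{sec:setting}
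We write $[n]=\{1,\ldots,n\}$, $e_i$ for a standard basis vector, and $x(i)$ for a coordinate of $x$.
The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $P_W$ is the orthogonal projection onto a subspace $W$.
Constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ are absolute.

\paragraph{Setup.}
There are $N$ players with $n$ actions each and with payoffs $U_p:[n]^N\to[-1,1]$.
The game is a \emph{potential game} if there is a function $\Phi:[n]^N\to\R$ such that $U_p(a)-U_p(a')=\Phi(a)-\Phi(a')$ whenever $a$ and $a'$ differ only in the action of player $p$.
A profile of independent mixed strategies is an \emph{$\eps$-Nash equilibrium} if no player gains more than $\eps$ in expectation by deviating alone.
In a two-player \emph{identical-interest game}, both players receive $x^\top Ay$ when they play $x$ and $y$.
This is a potential game with $\Phi=A$.

We use two elementary facts about $\eps$-Nash equilibria.
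First, the actions that earn at least $\beta$ less than a best response have total probability at most $\eps/\beta$.
Second, in a two-player game with payoffs bounded by a constant, moving probability $O(\eps)$ between actions produces an $O(\eps)$-Nash equilibrium.

\paragraph{First-order algorithms.}
A query is a mixed profile, and its answer lists the expected payoff of every action of every player against that profile.
For a common payoff matrix, the query $(x,y)$ returns $(Ay,A^\top x)$, and our lower bounds even allow arbitrary $x,y\in\R^n$.
An algorithm chooses its queries adaptively and then outputs a profile.
Randomized algorithms are measurable and must be correct with probability at least $2/3$ on every game.

Let $\Det(n,\eps)$ and $\Rand(n,\eps)$ be the least worst-case numbers of queries with which deterministic and randomized algorithms find an $\eps$-Nash equilibrium of every identical-interest game $A\in[-1,1]^{n\times n}$.
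Let $\Rand_N(n,\eps)$ be the randomized complexity for $N$-player potential games.
All three are nondecreasing in $n$, since actions can be duplicated.

\section{Main Results}\label{sec:main}
In the following statements, $c$ and $C$ are positive absolute constants.
For $\eps=0$, the terms containing $1/\eps$ are read as $+\infty$.

\begin{theorem}\label{thm:det}
Let $n\ge C$ and $0\le\eps\le c$, and put $m=\min\{n,1/\eps\}$. Then
\[
\frac{c\,m}{\log^2m}\le\Det(n,\eps)\le Cm.
\]
\end{theorem}

The lower bound is proved in Sections~\ref{sec:construction} and~\ref{sec:det}.
Randomization saves a polynomial factor exactly when $1/\eps$ is polynomially larger than $\sqrt n$.

\begin{theorem}\label{thm:rand}
Let $n\ge C$ and $0\le\eps\le c$. Then
\[
c\min\Bigl\{\frac1{\eps\log(1/\eps)},\frac{\sqrt n}{\log^{5/2}n}\Bigr\}
\le\Rand(n,\eps)\le
C\min\Bigl\{\frac1\eps,\sqrt n\Bigr\}.
\]
\end{theorem}

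For $n=\lceil\eps^{-3}\rceil$, identical-interest games thus require $\Omega(1/(\eps\log(1/\eps)))$ queries.
Zero-sum games of the same size are solved with $\widetilde O(\eps^{-2/3})$ queries to the same oracle \citep{KOS26}.
The next theorem shows that the dependence of best-response dynamics on the number of players is also necessary.

\begin{theorem}\label{thm:many}
Let $N\ge2$, $0<\eps\le c$, and $n\ge(N/\eps)^C$. Then
\[
\frac{cN}{\eps\log(1/\eps)}\le\Rand_N(n,\eps)\le\frac{2N}\eps+1.
\]
The lower bound holds even for games in which each payoff is a sum of pairwise interactions.
\end{theorem}

The lower bounds in Theorems~\ref{thm:rand} and~\ref{thm:many} are proved in Section~\ref{sec:rand}.

\begin{remark}[The upper bounds]\label{rem:upper}
A query at a pure profile either certifies an $\eps$-Nash equilibrium or reveals a deviation that raises $\Phi$ by more than $\eps$.
The range of $\Phi$ is at most $2N$, so $2N/\eps+1$ queries suffice.
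For two players, $n$ queries reveal the whole matrix.

For the bound $O(\sqrt n)$, we follow \citet{Ald83}.
Let $M(j)=\max_iA(i,j)$.
Query $\lceil\sqrt n\rceil$ independent uniform columns, and start at the largest entry seen.
Query its row.
If the row has no larger entry, the current profile is a Nash equilibrium.
Otherwise, query a column containing a larger entry of this row, move to the maximum of that column, and repeat.
Every two queries strictly increase $M$.
With probability at least $1-e^{-2}$, at most $2\sqrt n$ columns have a larger value of $M$ than the starting column.
\end{remark}

A learning dynamic with expected-payoff feedback is a first-order algorithm, and its feedback tells which of its iterates are $\eps$-Nash equilibria.
Theorem~\ref{thm:many} with $\eps=cN/(T\log T)$ therefore gives the following, after adjusting the constants.

\begin{corollary}\label{cor:dynamics}
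Let $N\ge2$ and $T\ge CN$.
For every, possibly randomized, learning dynamic with expected-payoff feedback, there is an $N$-player potential game with $\mathrm{poly}(T)$ actions per player in which, with probability at least $1/3$, none of the first $T$ profiles is a $cN/(T\log T)$-Nash equilibrium.
\end{corollary}

\section{Construction of the Payoff Matrix}\label{sec:construction}
All three lower bounds use the games defined in this section.
We begin with an informal explanation of their two main features.

Consider a path of entries along which the players move in turn, each move gaining $\delta$, with all other entries smaller by a constant.
The column player can leave probability $O(\delta)$ on its previous action at a cost of only $O(\delta^2)$, and this already deters the next move of the row player.
To prevent this, the cost of lagging behind must be comparable to its effect on the opponent.
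This is why our penalty grows geometrically, and why the corridor has logarithmic width.

Next, we need a safe row to rule out equilibria among the actions outside the corridor.
A safe row can itself create equilibria, in which the row player mixes it with a row deep in the corridor.
We let the entries of the safe row decrease along the corridor.
Then such mixtures are pushed backward, while profiles that avoid the safe row are pushed forward.

\subsection{Corridor games}
Put $\tau=10^{-3}$, $\lambda=10^{-2}$, and $\theta=10^{-7}$.
For $\kappa\in(0,\tau]$, define
\[
\delta=\theta\kappa,\qquad
b=\Bigl\lceil\frac{\log(1/(\lambda\delta))}{\log(1+\lambda)}\Bigr\rceil,\qquad
w=64b=\Theta(\log(1/\kappa)).
\]
Let $h(0)=0$, and for integers $j\ge1$ and $z$ let
\[
h(j)=\min\{\lambda\delta(1+\lambda)^{j-1},\,1/b\},\qquad
\varphi(z)=\sum_{j=0}^{|z|}h(j).
\]
The function $h$ is nondecreasing and equals $1/b$ for $j>b$.
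Writing $\varphi''(z)=\varphi(z+1)+\varphi(z-1)-2\varphi(z)$, we have
\begin{equation}\label{eq:phi}
\frac{|z|}b-1\le\varphi(z)\le\frac{|z|}b,
\qquad
0\le\varphi''(z)\le\lambda h(|z|)+2\lambda\delta.
\end{equation}

Let $L$ be an integer with $w\le L\le\tau/\kappa$.
A matrix $A$ is an \emph{$(L,\kappa)$-corridor game} if it has distinct rows $o,r_0,\ldots,r_L$ and distinct columns $c_0,\ldots,c_L$ such that:
\begin{enumerate}[label=(\alph*)]
\item $A(r_s,c_t)=\delta(s+t)-\varphi(s-t)$ whenever $|s-t|\le w$.
\item Every other entry outside row $o$ lies in $[-66,-64]$, and those in column $c_0$ equal $-64$.
\item $A(o,c_0)=-1$, and $A(o,j)\in[-2-\tau,-2]$ for $j\ne c_0$.
Moreover, $A(o,c_{t-1})-A(o,c_t)\ge\kappa$ for every $t\in[L]$.
\end{enumerate}
There may be any number of further rows and columns.
All entries lie in $[-66,\tau]$, and we rescale only in the proofs of the theorems.

\begin{lemma}\label{lem:corridor}
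There are absolute constants $\kappa_0,\eps_0\in(0,\tau]$ with the following property.
If $\kappa\le\kappa_0$ and $(x,y)$ is an $\eps_0\kappa$-Nash equilibrium of an $(L,\kappa)$-corridor game, then
\[
\sum_{s=L-w}^Lx(r_s)\ge\frac1{200}.
\]
\end{lemma}

\subsection{An inequality for backward deviations}
Suppose that the players occupy independent random positions $X$ and $Y$ in the corridor.
For a threshold $v\ge0$, a player may deviate by stepping back once whenever its position exceeds $v$.
The resulting decreases in the expected penalty are
\begin{align*}
G_1(v)&=\E\bigl[\ind{X>v}\bigl(\varphi(X-Y)-\varphi(X-Y-1)\bigr)\bigr],\\
G_2(v)&=\E\bigl[\ind{Y>v}\bigl(\varphi(X-Y)-\varphi(X-Y+1)\bigr)\bigr].
\end{align*}
Put $G=G_1+G_2$, $\Gamma=\E\,\varphi''(X-Y)$, and $H=\E\,h(|X-Y|)$.
The next lemma says that if no such deviation gains much, then the penalty is nearly flat where the players are.

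\begin{lemma}\label{lem:curvature}
Let $X$ and $Y$ be independent, bounded, nonnegative integer random variables.
Then $G(v)\ge-\Gamma$ for every $v\ge0$.
If $\eta\ge\delta$ and $G(v)\le\eta$ for every integer $v\ge0$, then $\Gamma\le\eta/5$ and $H\le17\eta$.
\end{lemma}

\begin{proof}
For an integer $v$, let
\[
S(v)=\E\bigl[h(|X-Y|)\,\ind{\min\{X,Y\}\le v<\max\{X,Y\}}\bigr].
\]
An outcome in which exactly one position exceeds $v$ contributes $h(|X-Y|)$ to $G(v)$.
An outcome in which both exceed $v$ contributes $-\varphi''(X-Y)$.
Hence $G(v)\ge S(v)-\Gamma$, which proves the first claim.
Since $S(v)=0$ for $v<0$, the hypothesis gives $S^*:=\max_vS(v)\le\eta+\Gamma$.

We show that $H\le14S^*$.
Let $\mu$ and $\nu$ be integer medians of $X$ and $Y$.
By independence and the monotonicity of $h$,
\[
S(\nu)\ge\tfrac12\E\bigl[h(|X-\nu|)\ind{X>\nu}\bigr],\qquad
S(\nu-1)\ge\tfrac12\E\bigl[h(|X-\nu|)\ind{X<\nu}\bigr].
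\]
Thus $\E\,h(|X-\nu|)\le4S^*$, and likewise $\E\,h(|Y-\mu|)\le4S^*$.
If $\mu>\nu$, the event $\{X\ge\mu,\,Y\le\nu\}$ has probability at least $1/4$, so $h(\mu-\nu)\le4S(\nu)$.
The case $\mu<\nu$ is symmetric, and so $h(|\mu-\nu|)\le4S^*$.

The outcomes counted in $S(\mu)$ or $S(\nu)$ contribute at most $2S^*$ to $H$.
Consider any other outcome with $X>Y$.
Each of $\mu,\nu$ is then smaller than $Y$ or at least $X$.
If $\nu<Y$, then $X-Y\le|X-\nu|$.
If $\mu\ge X$, then $X-Y\le|Y-\mu|$.
If neither holds, then $\mu<Y<X\le\nu$ and $X-Y\le|\mu-\nu|$.
Outcomes with $Y>X$ are symmetric.
Therefore $H\le2S^*+3\cdot4S^*=14S^*$.

By \eqref{eq:phi},
$\Gamma\le\lambda H+2\lambda\delta\le0.14(\eta+\Gamma)+0.02\eta$.
This gives $\Gamma\le\eta/5$, and then $H\le14(\eta+\Gamma)\le17\eta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:corridor}}
Let $\eps=\eps_0\kappa$, $p=x(o)$, and $\bar p=1-p$.
The constants in $O(\eps)$ below do not depend on $\eps_0$ or $\kappa_0$.
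We choose $\eps_0$ so small that all these error terms are at most $\delta/2$.

\paragraph{Step 1: the safe row is not played exclusively.}
We claim that $\bar p\ge1/132$.
Column $c_0$ earns at least $-p-64\bar p$, and every other column earns at most $-2p+\tau\bar p$.
If $\bar p<1/132$, the difference is at least $1-66\bar p\ge1/2$, so $y(c_0)\ge1-2\eps$.
Then row $r_0$ earns at least $-132\eps$, whereas row $o$ earns at most $-1$.
This forces $p=O(\eps)$, a contradiction.

\paragraph{Step 2: the other actions lie in one window.}
Row $o$ earns at least $-2-\tau$.
Call a row $i\ne o$ \emph{live} if it earns more than $-3$.
The rows other than $o$ that are not live have total probability at most $2\eps$, so a live row exists by Step~1.

For a live row $i$, the columns $j$ with $A(i,j)>-7$ have probability greater than $1/2$.
By (a), (b), and \eqref{eq:phi}, such an entry has the form $(r_s,c_t)$ with $|s-t|\le9b$.
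Any two live rows share such a column.
Hence we may fix a live row $r_u$, and every live row is some $r_s$ with $|s-u|\le18b$.

If $u\ge L-40b$, all live rows have index at least $L-w$.
Their probability is at least $1/132-2\eps\ge1/200$, as required.
From now on we assume
\begin{equation}\label{eq:early}
u+40b+1\le L
\end{equation}
and derive a contradiction.

Move the probability of all rows other than $o$ and the live rows to $r_u$.
Call a column \emph{remote} if it is not of the form $c_t$ with $|t-u|\le40b$.
Against every live row, column $c_u$ earns at least $-18$ and every remote column earns at most $-20$.
A remote column other than $c_0$ is therefore worse than $c_u$ by at least $2\bar p-\tau>1/100$.
These columns have total probability $O(\eps)$, which we move to $c_u$.

We keep the name $(x,y)$ for the resulting $O(\eps)$-Nash equilibrium.
The value of $p$ is unchanged.
The strategy $x$ is supported on $o$ and the rows $r_s$ with $|s-u|\le18b$.
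The strategy $y$ is supported on $c_0$ and the columns $c_t$ with $|t-u|\le40b$.
Since $58b+1\le w$, formula (a) applies to all pairs of positions in these windows, even after one player takes a step.

\paragraph{Step 3: the case in which $o$ is at least $1/4$ worse than a best response.}
Here $p=O(\eps)$, and we move this probability to $r_u$.
If $c_0$ is remote, it is now worse than $c_u$ by at least $2$, and we move its probability, which is $O(\eps)$, to $c_u$.
We obtain a $(\delta/2)$-Nash equilibrium in which the players use $r_X$ and $c_Y$, with $X$ and $Y$ in their windows.

The backward deviations with threshold $v$ gain at least $G_1(v)-\delta$ and $G_2(v)-\delta$.
Hence $G(v)\le3\delta$ for all $v\ge0$, and Lemma~\ref{lem:curvature} gives $\Gamma\le3\delta/5$.
By \eqref{eq:early}, the forward deviations to $r_{X+1}$ and to $c_{Y+1}$ are available.
Their gains add up to $2\delta-\Gamma>\delta$, a contradiction.

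\paragraph{Step 4: the remaining case.}
Row $o$ earns at most $-1$, so now every row earns at most $-3/4$.
In particular,
\begin{equation}\label{eq:low}
x^\top Ay\le-3/4.
\end{equation}
Let $\bar q=1-y(c_0)$.
Row $r_0$ earns at least $-66\bar q$, and hence $\bar q\ge1/88$.
Let $X$ be the position of the row player conditioned on not playing $o$.
Let $Y\ge1$ be the position of the column player conditioned on not playing $c_0$.

By (a) and (b), $A(r_{s-1},c_0)-A(r_s,c_0)\ge-\delta$ for every $s\ge1$.
Thus the backward deviation of the row player with threshold $v$ gains at least $\bar p\,(\bar qG_1(v)-\delta)$.
By (c), that of the column player gains at least
\[
\bar q\bigl(\bar p\,(G_2(v)-\delta)+p\kappa\Pr[Y>v]\bigr).
\]
Both gains are at most $\delta$.
Using $\bar p\ge1/132$ and $\bar q\ge1/88$, we obtain
\begin{equation}\label{eq:back}
G(v)+p\kappa\Pr[Y>v]\le\eta:=3\cdot10^4\,\delta
\qquad\text{for all }v\ge0.
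\end{equation}
Lemma~\ref{lem:curvature} gives $G(0)\ge-\eta/5$ and $H\le17\eta$.
Taking $v=0$ in \eqref{eq:back} shows that $p\le2\eta/\kappa=6\cdot10^4\,\theta<1/30$.
Since $\varphi(z)\le|z|\,h(|z|)$, we also have $\E\,\varphi(X-Y)\le17w\eta=O(\kappa\log(1/\kappa))$.
This is at most $1/10$ if $\kappa_0$ is small enough.
The column player then earns at least $-3p-1/10\ge-1/5$ by playing $c_Y$.
Together with \eqref{eq:low}, this contradicts the equilibrium condition and proves the lemma.\qed

\subsection{Reduction to hiding a band matrix}\label{sec:core}
A \emph{pattern of length $L$ and width $w$} is a set $\mathcal E$ of pairs $(s,t)\in\{0,\ldots,L\}^2$ with $|s-t|\le w$, together with numbers $a_{st}\in[-66,66]$ for $(s,t)\in\mathcal E$.
A matrix $Z\in\R^{d\times d}$ \emph{contains the pattern} at distinct rows $r_0,\ldots,r_L$ and distinct columns $c_0,\ldots,c_L$ if $Z(r_s,c_t)=a_{st}$ on $\mathcal E$.
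We call these entries \emph{planted}.
The \emph{corridor pattern} is
\[
a_{st}=65+\delta(s+t)-\varphi(s-t)\qquad\text{for }t\ge1\text{ and }|s-t|\le w.
\]

Suppose that $Z$ contains the corridor pattern, that its other entries lie in $[-1,1]$, and that $r_0,\ldots,r_w$ are fixed in advance.
Subtract $65$ from every entry.
Append a column defined by (a) and (b), which takes over the name $c_0$; the old column $c_0$ has no planted entries and becomes an ordinary column.
Finally append a row $o$, fixed in advance, that satisfies (c).
The result is a $(d+1)\times(d+1)$ corridor game $A[Z]$.
The appended row and column are known, so a query to $A[Z]$ can be simulated by one query to $Z$.

Both hiding arguments use the following observation.
Suppose that $u_s=e_{r_s}+\tilde u_s$ is orthogonal to the row queries $x_1,\ldots,x_\ell$, and that $v_t=e_{c_t}+\tilde v_t$ is orthogonal to the column queries $y_1,\ldots,y_\ell$.
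Then adding a multiple of $u_sv_t^\top$ to the matrix changes none of the first $\ell$ answers.
We also note that a matrix $\alpha$ supported on $\mathcal E$, with entries bounded by $67$ in absolute value, has operator norm
\begin{equation}\label{eq:op}
\|\alpha\|_{\mathrm{op}}\le67(2w+1)\le201w.
\end{equation}
We divide the positions into consecutive blocks $I_\ell=\{\ell(w+1),\ldots,\ell(w+1)+w\}$ for $\ell\ge0$.
The two positions of a pair in $\mathcal E$ lie in equal or adjacent blocks.

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}
The adversary places one block of the pattern per query.
The corrections $\tilde u_s$ and $\tilde v_t$ disturb other entries, and these disturbances must not accumulate.
We therefore stop using a coordinate once it has absorbed enough of them.

\begin{lemma}\label{lem:det}
Fix a pattern with $w\ge1$ and $L+1=(k+2)(w+1)$, and let $d\ge10^7(k+2)w^2$.
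Consider a deterministic algorithm that makes $k$ queries to a $d\times d$ matrix and outputs a vector $x$ with $\|x\|\le1$.
Then there is a matrix $Z$ that contains the pattern at rows $r_0<\cdots<r_L$ and columns $c_0<\cdots<c_L$, with $r_s=c_s=s+1$ for $s\le w$, such that all other entries lie in $[-1,1]$ and the output on $Z$ satisfies
$\sum_{s=L-w}^L|x(r_s)|\le1/500$.
\end{lemma}

\begin{proof}
We regard $(x,0)$ as query number $k+1$.
Put $\gamma=1/(1000w)$.
The positions in $I_0$ are selected before the first query.
For $\ell\ge1$, those in $I_\ell$ are selected after query $\ell$ is asked and before it is answered.

\emph{Selection of the vectors.}
We describe the rows; the columns are treated in the same way.
Initially no coordinate is \emph{retired}.
Let $W$ be the span of the row queries asked so far and of the vectors $e_i$ with $i$ retired.
With $r_{-1}=0$, let $r_s$ be the smallest index $i>r_{s-1}$ such that $\|P_We_i\|^2\le\gamma^2/4$, and set
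\[
u_s=\frac{P_{W^\perp}e_{r_s}}{\|P_{W^\perp}e_{r_s}\|^2},\qquad\tilde u_s=u_s-e_{r_s}.
\]
Then $u_s(r_s)=1$ and $\|\tilde u_s\|^2=\|u_s\|^2-1\le\gamma^2/2$.
Define the \emph{load} of coordinate $i$ as $\sum_{s'\le s}\tilde u_{s'}(i)^2$.
We retire $r_s$ and every coordinate with load at least $\gamma^2/2$.
Later vectors vanish on retired coordinates, so
\begin{equation}\label{eq:load}
u_s(r_{s'})=0\ \text{ for }s'<s,\qquad\sum_s\tilde u_s(i)^2\le\gamma^2\ \text{ for all }i.
\end{equation}

The total load is at most $(L+1)\gamma^2/2$, so at most $2(L+1)$ coordinates are ever retired.
The sum of $\|P_We_i\|^2$ over the other coordinates equals $\dim W$ minus the number of retired coordinates, and is thus at most $k+1$.
The space $W$ only grows.
If some selection were impossible, every coordinate would therefore have $\|P_We_i\|^2>\gamma^2/4$.
This would give $d\le2(L+1)+4(k+1)/\gamma^2$, contrary to the assumption on $d$.
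In block $I_0$ there are no queries yet, so $r_s=s+1$ there.

\emph{Construction of the matrix.}
Start with $Z=0$.
After selecting block $I_\ell$, process the pairs $(s,t)\in\mathcal E$ with $\max\{s,t\}\in I_\ell$.
Order them by $\max\{s,t\}$, and break ties by $\min\{s,t\}$.
For each pair, set
\[
\alpha_{st}=a_{st}-Z(r_s,c_t),\qquad Z\leftarrow Z+\alpha_{st}u_sv_t^\top.
\]
If $\ell\ge1$, then answer query $\ell$ using the current matrix.

In these updates $s,t\in I_{\ell-1}\cup I_\ell$, so the first $\ell-1$ answers are preserved.
Hence the algorithm behaves on the final matrix exactly as in the construction.
By \eqref{eq:load}, the update for $(s,t)$ changes an entry $(r_{s'},c_{t'})$ only if $s'\ge s$ and $t'\ge t$.
No entry planted earlier is changed, and the final matrix contains the pattern.

\emph{The other entries.}
Suppose inductively that all coefficients so far satisfy $|\alpha_{st}|\le67$.
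By \eqref{eq:op} and \eqref{eq:load}, every entry of
\[
Z-\sum\alpha_{st}e_{r_s}e_{c_t}^\top
=\sum\alpha_{st}\bigl(\tilde u_se_{c_t}^\top+e_{r_s}\tilde v_t^\top+\tilde u_s\tilde v_t^\top\bigr)
\]
has absolute value at most $201w(2\gamma+\gamma^2)\le1$.
Thus every entry not yet planted lies in $[-1,1]$, and the next coefficient is again bounded by $67$.

Finally, for $s\in I_{k+1}=\{L-w,\ldots,L\}$, the vector $u_s$ is orthogonal to $x$.
Hence $|x(r_s)|=|\langle x,\tilde u_s\rangle|\le\gamma$, and $(w+1)\gamma\le1/500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The upper bound is in Remark~\ref{rem:upper}.
For the lower bound, let
\[
d=\bigl\lfloor\min\{n-1,\ \eps_0\tau/(66\eps)\}\bigr\rfloor,\qquad\kappa=\tau/d,
\]
so that $d=\Theta(m)$ and $w=\Theta(\log m)$.
Take $k=\lfloor d/(10^7w^2)\rfloor-2$ and $L=(k+2)(w+1)-1\le d$.
Define the safe row by $A(o,c_0)=-1$ and $A(o,j)=-2-\kappa j$ for $j\in[d]$.
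It satisfies (c) whenever $c_1<\cdots<c_L$.

An algorithm with $k$ queries to $A[Z]/66$ gives an algorithm with $k$ queries to $Z$, whose output is the row strategy restricted to $[d]$.
Apply Lemma~\ref{lem:det} with the corridor pattern.
On the resulting game, the output has probability at most $1/500$ on $r_{L-w},\ldots,r_L$.
Since $66\eps\le\eps_0\kappa$, Lemma~\ref{lem:corridor} shows that it is not an $\eps$-Nash equilibrium of $A[Z]/66$.
Therefore $\Det(n,\eps)>k=\Omega(m/\log^2m)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rand} and~\ref{thm:many}}\label{sec:rand}
Against a randomized algorithm the matrix must be drawn in advance.
We plant the pattern at random positions in Gaussian noise.
The rank-one matrices now enter the analysis.
They show that deleting the undiscovered part of the pattern has the same effect on the answers as a small shift of the noise.

\subsection{Small shifts under adaptive measurements}
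We first record a standard change-of-measure estimate in the form we need.

\begin{lemma}\label{lem:shift}
Let $\mathcal F$ be a subspace of a Euclidean space, and let $\Xi$ be a centered Gaussian vector in $\mathcal F$ with covariance $\sigma^2$ times the identity.
Fix vectors $C_0,C_1$ and $0<\rho\le\sigma$.
A deterministic algorithm makes a bounded number of adaptive linear measurements of $C_i+\Xi$, where $i\in\{0,1\}$.
Call a transcript \emph{good} if all its measurements vanish on $C_1-C_0-D$ for some $D\in\mathcal F$ with $\|D\|\le\rho$.
Let $\Psi\in[0,1]$ be a function of the transcript that vanishes unless the transcript is good.
Then
\[
\E_1\Psi\le e\,\E_0\Psi+\exp\bigl(-\sigma^2/(8\rho^2)\bigr).
\]
\end{lemma}

\begin{proof}
Goodness depends only on the measurements chosen.
Stop the algorithm just before a measurement that would destroy it, and put $\Psi=0$ in that case.
By taking linear combinations with earlier measurements, we may assume that the projections $f_1,f_2,\ldots$ of the measurements onto $\mathcal F$ are orthogonal and have norm $0$ or $1$.

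Given the past, outcome $j$ is Gaussian with variance $\sigma^2\|f_j\|^2$ in both experiments.
The difference $m_j$ of its two means is determined by the past.
It equals $\langle f_j,D\rangle$ for any $D$ witnessing that the stopped transcript is good.
Thus $m_j=0$ if $f_j=0$, and $\sum_jm_j^2\le\rho^2$.

In experiment $1$, the logarithm of the likelihood ratio is $\sum_jm_j\xi_j/\sigma+\sum_jm_j^2/(2\sigma^2)$, where each $\xi_j$ is standard normal given the past.
The second sum is at most $1/2$.
The first is a subgaussian martingale with variance proxy $\rho^2/\sigma^2$, so it exceeds $1/2$ with probability at most $\exp(-\sigma^2/(8\rho^2))$.
Outside this event, the likelihood ratio is at most $e$.
\end{proof}

\subsection{Hiding the pattern in noise}
Fix a pattern and an integer $g$, and let $d=(L+1)g$.
Partition $[d]$ into groups $0,\ldots,L$ of size $g$.
For $s\le w$, let $r_s$ and $c_s$ be the first element of group $s$.
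For $s>w$, draw $r_s$ and $c_s$ uniformly from group $s$, all independently.
Let $Z$ contain the pattern at these positions, and let its other entries be independent $\mathcal N(0,\sigma^2)$ variables.

\begin{lemma}\label{lem:rand}
Suppose that $w\ge1$, $L+1\ge(k+2)(w+1)$, $\sigma^2\le1/(20\log d)$, and
\[
g\ge10^{11}(k+1)\,w^2\sigma^{-2}\log d.
\]
Let a deterministic algorithm make $k$ queries to $Z$ and output $x$ with $\|x\|\le1$.
Then $\sum_{s=L-w}^L|x(r_s)|\le1/500$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
Again regard $(x,0)$ as query $k+1$.
Put
\[
\eta=\frac{\sigma^2}{10^7w^2\log d},\qquad F_\ell=\{\ell(w+1),\ldots,L\}.
\]
For $s\in F_\ell$, let $u_s^\ell=e_{r_s}+\tilde u_s^\ell$ be the shortest vector orthogonal to $x_1,\ldots,x_\ell$ for which $\tilde u_s^\ell$ vanishes on all of $r_0,\ldots,r_L$.
Define $v_s^\ell$ in the same way for the columns, and let
\[
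T_\ell=\sum_{s\in F_\ell}\bigl(\|\tilde u_s^\ell\|^2+\|\tilde v_s^\ell\|^2\bigr).
\]
We set $T_\ell=\infty$ if one of these vectors does not exist.
Note that $T_0=0$.
If $T_{k+1}\le\eta$, then $|x(r_s)|=|\langle x,\tilde u_s^{k+1}\rangle|\le\sqrt\eta\le1/(1000w)$ for $s\in F_{k+1}$, which gives the conclusion.
We show that $T_{k+1}\le\eta$ with probability at least $9/10$.

\emph{Growth in one round.}
Let $W$ be the span of $x_1,\ldots,x_{\ell-1}$ and the vectors $e_{r_s}$ with $s\notin F_\ell$.
Let $\hat x_\ell$ be the normalization of $P_{W^\perp}x_\ell$, or zero if this projection vanishes.
Define $\hat y_\ell$ likewise, and set
\[
S_\ell=\sum_{s\in F_\ell}\bigl(\hat x_\ell(r_s)^2+\hat y_\ell(c_s)^2\bigr)\in[0,2].
\]
We claim that
\begin{equation}\label{eq:growth}
T_{\ell-1}\le1\ \text{ and }\ S_\ell\le1/4
\quad\Longrightarrow\quad T_\ell\le T_{\ell-1}+8S_\ell.
\end{equation}
Let $M$ be the Gram matrix of $(P_{W^\perp}e_{r_s})_{s\in F_\ell}$.
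The vectors $(u_s^{\ell-1})_{s\in F_\ell}$ form the dual basis of this family, so their Gram matrix is $M^{-1}$.
This matrix is the identity plus the Gram matrix of the corrections $\tilde u_s^{\ell-1}$, and hence $\|M^{-1}\|_{\mathrm{op}}\le2$.
Adding $x_\ell$ to $W$ replaces $M$ by $M-zz^\top$, where $z=(\hat x_\ell(r_s))_{s\in F_\ell}$.
Since $z^\top M^{-1}z\le1/2$, the new matrix is invertible, and the Sherman--Morrison formula gives
\[
\sum_{s\in F_\ell}\bigl(\|\tilde u_s^\ell\|^2-\|\tilde u_s^{\ell-1}\|^2\bigr)
=\tr\bigl((M-zz^\top)^{-1}\bigr)-\tr(M^{-1})
=\frac{\|M^{-1}z\|^2}{1-z^\top M^{-1}z}\le8\|z\|^2.
\]
The same holds for the columns, and $F_\ell\subseteq F_{\ell-1}$.
This proves \eqref{eq:growth}.

\emph{Comparison with a truncated pattern.}
Fix $\ell\in[k+1]$.
Let $\mathcal E_\ell$ consist of the pairs in $\mathcal E$ with $\max\{s,t\}\in F_\ell$.
Obtain $Z_\ell$ from $Z$ by replacing the planted entries indexed by $\mathcal E_\ell$ with fresh independent variables $\xi_{st}\sim\mathcal N(0,\sigma^2)$.
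The matrix $Z_\ell$ and the positions outside $F_\ell$ are jointly independent of the positions in $F_\ell$.
When the algorithm runs on $Z_\ell$, the vectors $\hat x_\ell$ and $\hat y_\ell$ are therefore independent of the latter positions.
They have norm at most $1$ and the groups are disjoint, so
\begin{equation}\label{eq:null}
\E_{Z_\ell}S_\ell\le2/g.
\end{equation}

Now fix all positions, and fix values $\xi_{st}\in[-1,1]$.
Let $\mathcal F$ be the space of matrices that vanish on all planted entries.
Then $Z=C_1+\Xi$ and $Z_\ell=C_0+\Xi$, with $\Xi$ as in Lemma~\ref{lem:shift} and
\[
C_1-C_0=\sum_{(s,t)\in\mathcal E_\ell}\alpha_{st}e_{r_s}e_{c_t}^\top,\qquad
|\alpha_{st}|=|a_{st}-\xi_{st}|\le67.
\]
Both positions of each pair in $\mathcal E_\ell$ belong to $F_{\ell-1}$.
If $T_{\ell-1}\le\eta$, we may thus define
\[
D=\sum_{(s,t)\in\mathcal E_\ell}\alpha_{st}\bigl(e_{r_s}e_{c_t}^\top-u_s^{\ell-1}(v_t^{\ell-1})^\top\bigr)\in\mathcal F.
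\]
The matrix $C_1-C_0-D$ is invisible to the first $\ell-1$ queries.
By \eqref{eq:op},
\[
\|D\|_F\le201w(2\sqrt\eta+\eta)\le\rho:=603w\sqrt\eta,
\]
and the choice of $\eta$ gives $\rho\le\sigma$ and $\sigma^2/(8\rho^2)\ge\log d$.

With the positions fixed, $\Psi=\frac12S_\ell\ind{T_{\ell-1}\le\eta}$ is a function of the first $\ell-1$ queries and answers.
Lemma~\ref{lem:shift} yields $\E_1\Psi\le e\,\E_0\Psi+1/d$.
The event that all $|\xi_{st}|\le1$ has probability at least $1-2d^2e^{-1/(2\sigma^2)}\ge1/2$.
Averaging over this event and over the positions, and using \eqref{eq:null}, we obtain
\[
\E_Z\bigl[S_\ell\ind{T_{\ell-1}\le\eta}\bigr]\le\frac{4e}g+\frac2d\le\frac{13}g.
\]

\emph{Conclusion.}
By Markov's inequality, with probability at least $9/10$,
\[
\sum_{\ell=1}^{k+1}S_\ell\ind{T_{\ell-1}\le\eta}\le\frac{130(k+1)}g\le\frac\eta8.
\]
On this event, \eqref{eq:growth} and induction give $T_\ell\le8(S_1+\cdots+S_\ell)\le\eta$ for every $\ell\le k+1$.
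\end{proof}

By fixing its random bits, the lemma also applies to a randomized algorithm.
An algorithm specified only on valid games is extended arbitrarily to other inputs and stopped after $k$ queries.

\subsection{Two players}
\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The upper bound is in Remark~\ref{rem:upper}.
For large $L$, let $\kappa=\tau/L$, so that $w=\Theta(\log L)$.
Put
\[
k=\lfloor(L+1)/(w+1)\rfloor-2=\Theta(L/\log L),\qquad\sigma^2=1/(20\log d).
\]
The assumptions of Lemma~\ref{lem:rand} hold with some $g=\Theta(L\log^3L)$, and then $d=\Theta(L^2\log^3L)$.
We can therefore choose
\[
L=\Theta\bigl(\min\{1/\eps,\ \sqrt n/\log^{3/2}n\}\bigr)
\]
such that $d+1\le n$ and $66\eps\le\eps_0\kappa$.

Draw $Z$ with the corridor pattern.
Define the safe row by $A(o,c_0)=-1$ and $A(o,j)=-2-\kappa t$ for $j$ in group $t$, so that (c) holds.
With probability at least $0.99$, all noise entries lie in $[-1,1]$, and then $A[Z]$ is a corridor game.
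By Lemmas~\ref{lem:corridor} and~\ref{lem:rand}, with probability at least $0.89$ the game $A[Z]/66$ is valid and a given algorithm with $k$ queries fails on it.
Hence there is a valid game on which the algorithm succeeds with probability less than $2/3$.
Thus $\Rand(n,\eps)>k$, which is the stated bound.
\end{proof}

\subsection{Many players}
We connect $\Theta(N)$ corridor games in series.
Between consecutive games we place two relay players, who turn a small probability at the end of one corridor into an almost deterministic signal at the entrance of the next.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The upper bound is in Remark~\ref{rem:upper}.
Let $J=\lfloor(N+2)/4\rfloor\ge N/5$.
We use players $\mathsf R_j,\mathsf C_j$ for $j\in[J]$ and relays $\mathsf P_j,\mathsf Q_j$ for $j<J$.
Any remaining players have payoff zero.
Let $L=\lfloor\eps_0\tau/(560\eps)\rfloor$ and $\kappa=\tau/L$.

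\emph{The game without noise.}
Players $\mathsf R_j$ and $\mathsf C_j$ have $L+1$ groups of $g$ actions, with hidden actions $r_s^j$ and $c_s^j$ in group $s$.
Player $\mathsf R_j$ also has a safe action $o$.
Relays $\mathsf P_j$ and $\mathsf Q_j$ have one group each, with hidden actions $p^j$ and $q^j$.
The potential is the sum of the following terms, and each player receives the terms that involve it.
\begin{itemize}
\item A matrix between $\mathsf R_j$ and $\mathsf C_j$.
Its entry at $(r_s^j,c_t^j)$ is $\delta(s+t)-\varphi(s-t)-\ind{t=0}$ for $|s-t|\le w$.
Its entries between $o$ and group $t$ are $-2-\kappa t$.
All other entries are $-65$.
\item For $j<J$, three terms of value $1$.
The first is paid when $\mathsf R_j$ plays one of $r_{L-w}^j,\ldots,r_L^j$ and $\mathsf P_j$ plays $p^j$.
The second is paid when $p^j$ and $q^j$ are played, and the third when $q^j$ and $c_0^{j+1}$ are played.
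\item A term of value $1$, paid when $\mathsf C_1$ plays $c_0^1$.
\end{itemize}
Adding $1$ to column $c_0^j$ of the first matrix gives an $(L,\kappa)$-corridor game $A_j$.
This addition does not affect the incentives of $\mathsf R_j$.

Consider an $\eps'$-Nash equilibrium with $\eps'=\eps_0\kappa/4$.
Let $z_j$ be the probability of $r_{L-w}^j,\ldots,r_L^j$.
We show by induction that $\mathsf C_j$ receives an expected bonus in $[1-2\eps',1]$ for playing $c_0^j$.
This holds for $j=1$.
If it holds for $j$, then in the game $A_j$ player $\mathsf C_j$ can gain at most $3\eps'$.
Player $\mathsf R_j$ can gain at most $\eps'+z_j$ in $A_j$, because its relay term is nonnegative and has expectation at most $z_j$.
If $z_j\le2\eps'$, Lemma~\ref{lem:corridor} would give $z_j\ge1/200$, which is absurd.
Hence $z_j>2\eps'$.

For $j<J$, action $p^j$ earns at least $z_j$ and the other actions of $\mathsf P_j$ earn zero, so $p^j$ has probability at least $1/2$.
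Then $q^j$ earns at least $1/2$ and the other actions of $\mathsf Q_j$ earn zero, so $q^j$ has probability at least $1-2\eps'$.
This completes the induction.
Player $\mathsf R_J$ has no relay term, and Lemma~\ref{lem:corridor} gives
\begin{equation}\label{eq:last}
z_J\ge1/200.
\end{equation}

\emph{Hiding the game.}
Regard the actions of all $\mathsf R_j,\mathsf Q_j$ as rows and those of all $\mathsf C_j,\mathsf P_j$ as columns.
Order the hidden rows and columns as
\[
r_0^1,\ldots,r_L^1,q^1,r_0^2,\ldots,r_L^J
\qquad\text{and}\qquad
c_0^1,\ldots,c_L^1,p^1,c_0^2,\ldots,c_L^J.
\]
The pairwise terms form a known matrix plus a pattern with $J(L+2)-1$ positions and width $w+1$.
Draw $Z$ from this pattern as in Lemma~\ref{lem:rand}, and use $Z$ in place of the noiseless pattern.
Each noise entry is paid to the two players involved, so the result is again a potential game with pairwise interactions.
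The action $c_0^1$ is fixed in advance.
Hence a query to the game is simulated by one query to $Z$, at the concatenated strategies.

Let $\zeta=\eps_0\kappa/16$ and $\sigma=\zeta/(N\sqrt{20\log d})$.
With probability at least $0.99$, every noise entry is at most $\zeta/N$ in absolute value.
Then the noise changes each payoff by at most $\zeta$, and all payoffs lie in $[-70,70]$.
An $\eps$-Nash equilibrium of the noisy game divided by $70$ is an $\eps'$-Nash equilibrium of the noiseless game, since $70\eps+2\zeta\le\eps'$.
It therefore satisfies \eqref{eq:last}.

Apply Lemma~\ref{lem:rand} with
\[
k=\Bigl\lfloor\frac{J(L+2)-1}{w+2}\Bigr\rfloor-2=\Omega\Bigl(\frac N{\eps\log(1/\eps)}\Bigr),
\]
taking as output the strategy of $\mathsf R_J$ on its groups, extended by zeros.
Its assumptions hold with $g=\mathrm{poly}(N/\eps)$.
With probability at least $0.89$, the game is valid and the output of a given algorithm with $k$ queries violates \eqref{eq:last}.
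Every player has $\mathrm{poly}(N/\eps)$ actions, and duplicating actions brings each number up to $n$.
Thus $\Rand_N(n,\eps)>k$.
\end{proof}

\section{Discussion}\label{sec:discussion}
\paragraph{Stationary points of bilinear functions.}
The Frank--Wolfe gap of $x^\top Ay$ on a product of simplices is the sum of the gains of the two players from their best responses.
Theorems~\ref{thm:det} and~\ref{thm:rand} therefore also determine, up to logarithmic factors, the gradient complexity of finding an approximate stationary point of a bilinear function with bounded coefficients on this domain.

\paragraph{Open problems.}
Our bounds leave logarithmic gaps.
The factor $\log(1/\eps)$ is the width of the corridor.
We do not know whether an algorithm can save this factor over best-response dynamics when $n$ is polynomial in $1/\eps$.
In addition, Theorem~\ref{thm:many} uses polynomially many actions per player, and it does not determine the complexity of potential games with many players and two actions each.

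\end{document}
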